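# Gluing special Lagrangian conifolds in $\mathbb C^m$ without stability, decay or scale hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacini's gluing theorem for special Lagrangian conifolds in $\mathbb C^m$ assumes that the remaining singularities are stable, that the inserted pieces have negative rate, and that their scales are comparable. We remove all three assumptions, at the cost of adding an explicitly bounded number of planar ends. Only a cohomological condition remains. No ends are added in a range of cases strictly containing Pacini's. As an application, any finite collection of special Lagrangian cones occurs, at prescribed points, as the conical singularities of a connected entire special Lagrangian. In $\mathbb C^3$ it can be taken embedded after a generic rotation of the cones.

## 1. Introduction

### 1.1 Setting

Let $m\ge3$. On $\mathbb C^m$ put $\omega(a,b)=\langle Ja,b\rangle$, $\Lambda=\frac12\omega(z,dz)$ and $\Omega=dz_1\wedge\dots\wedge dz_m$. An oriented Lagrangian immersion $\iota$ has an angle $\theta(\iota)$, defined by $\iota^*\Omega=e^{i\theta}\mathrm{vol}$. It is *special Lagrangian* (SL) if $\theta=0$.

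A *cone* $\mathsf C$ is an SL immersion $(\sigma,r)\mapsto r\sigma$ of $\Sigma\times(0,\infty)$, where the link $\Sigma$ is a closed connected manifold immersed in the unit sphere. Planes are allowed. Estimates $O(r^a)$ include the bounds $O(r^{a-j})$ on all $j$-th derivatives.

A *conifold* is an SL immersion $\iota:X\to\mathbb C^m$ of a possibly disconnected manifold which, outside a compact set, is a finite union of ends. Each end $E$ has a cone $\mathsf C_E$ with link $\Sigma_E$, and is of one of two kinds:

* *conically singular* (CS), with centre $p_E$ and rate $\mu>2$: $\ \iota=p_E+r\sigma+O(r^{\mu-1})$ for $0<r\le r_*$;
* *asymptotically conical* (AC), with rate $\lambda<2$: $\ \iota=r\sigma+O(r^{\lambda-1})$ for $r\ge R_*$. Here we set $p_E=0$.

Deleting a smooth point creates a planar CS end of rate 3. Every component has an AC end, as one sees by integrating $\Delta|\iota|^2=2m$.

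A *gluing datum* consists of conifolds $L,\hat L_1,\dots,\hat L_n$, points $p_a\in\mathbb C^m$, and for each $a$ a nonempty set of pairs $(E,\hat E)$. In each pair, $E$ is a CS end of $L$ with centre $p_a$ and $\hat E$ is an AC end of $\hat L_a$ with the same cone. No end lies in two pairs. Ends lying in a pair are *marked*.

For scales $t=(t_1,\dots,t_n)$, put $T=\max t_a$, and let $M_t$ be the manifold obtained by joining $L$ to the $t_a\hat L_a$ along the marked ends.

Let $Y_{\hat E}\in H^1(\Sigma_E;\mathbb R)$ be the class of $-\iota^*\Lambda$ on $\hat E$. Call $t$ *admissible* if some class in $H^1(L;\mathbb R)$ restricts to $t_a^2Y_{\hat E}$ on each marked end $E$ and to $0$ on the other CS ends of $L$. This is the analogue of Joyce's symplectic condition [J4]. All $t$ are admissible if the marked AC ends have negative rate, or if the $\hat L_a$ are exact, or if the marked links have $b_1=0$.

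Let $\mathcal H(\mathsf C)$ be the span of the homogeneous harmonic functions on $\mathsf C$ with degree in $[0,2]$. For $e=(c,b,\xi)\in\mathbb R\oplus\mathbb C^m\oplus\mathfrak{su}(m)$ put
$$P_e(z)=c-\langle Jb,z\rangle-\tfrac12\langle J\xi z,z\rangle,\qquad\text{so that}\quad J\nabla P_e=b+\xi z .$$
This vector field preserves the SL condition, so $P_e$ is harmonic on every SL submanifold.

Let $\operatorname{ind}(\mathsf C)$ be the codimension of $\{P_e|_{\mathsf C}\}$ in $\mathcal H(\mathsf C)$. For non-flat cones this is Joyce's stability index [J5]. We call $\mathsf C$ *stable* if it vanishes. For the marked ends $E$ attached to $\hat L_a$, let $\operatorname{ind}_a$ be the codimension in $\bigoplus_E\mathcal H(\mathsf C_E)$ of the tuples $(P_{e_E}|_{\mathsf C_E})$ with all $b_E$ equal. The *index* of the datum is
$$d=\sum_a\operatorname{ind}_a+\sum_{E\text{ unmarked CS}}\operatorname{ind}(\mathsf C_E).$$

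### 1.2 Previous results

Pacini [P, Theorems 6.3 and 6.10] realizes $M_t$ as an SL conifold for small $t$ under three hypotheses:

1. the unmarked CS ends have stable cones;
2. the marked AC ends have rate $\lambda<0$;
3. $\max t_a/\min t_a$ is bounded.

He raises the removal of (2) in his introduction and of (3) in his Remark 6.14.

For compact SL submanifolds, Joyce [J3, J4] smooths all the singularities using pieces of rate $\lambda\le0$ at a common scale. He needs $m<6$ when $\lambda=0$, a restriction removed by Imagi [I].

Dimler and Gaia [DG] construct connected SL submanifolds with finitely many prescribed, possibly unstable, conical singularities. Their examples have boundary, and the cones must be suitably arranged: in their main theorem consecutive cones share a tangent plane. They ask for complete, global examples.

### 1.3 New results

**Theorem A.** *Take any gluing datum, of index $d$, and let $n_0$ be the number of components of $L\sqcup\bigsqcup\hat L_a$. There are $N\le d+\min(d,n_0)$ points $y_j\in L\sqcup\bigsqcup\hat L_a$ and SL planes $\Pi_1,\dots,\Pi_N$ such that, for every admissible $t$ with $T$ small, there is a conifold*
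$$f_t:M_t\setminus\{y_1,\dots,y_N\}\to\mathbb C^m$$
*with the following properties.*

*(i) Its AC ends are the unmarked AC ends, with unchanged cones, and one end with cone $\Pi_j$ at each $y_j$. Its CS ends are the unmarked CS ends, with cones rotated by elements of $SU(m)$ that tend to $1$ as $T\to0$.*

*(ii) As $T\to0$, $f_t\to\iota$ on $L$, and $t_a^{-1}(f_t-p_a(t))\to\iota$ on $\hat L_a$ for some points $p_a(t)\to p_a$. The convergence is smooth on compact sets avoiding the $y_j$.*

None of (1)–(3) is assumed. Moreover $\operatorname{ind}_a=0$ if $\hat L_a$ is attached along one stable cone. The same holds if it is attached along two transverse planes: one vector $b$ produces any pair of linear functions on the two planes, and $\mathfrak{su}(m)$ produces every harmonic quadratic form on an SL plane.

If all attachments are of these two kinds and (1) holds, then $N=0$ for all small admissible $t$, whatever the ratios of the scales. This confirms the expectation in [P, Remark 6.14]. It also shows that Lawlor necks can be inserted with independent sizes.

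**Theorem B.** *Suppose that the unmarked CS ends have stable cones and the marked AC ends have rate $\lambda\le0$. Then there is $\delta>0$ such that the conclusion of Theorem A holds with $N=0$ for all small admissible $t$ with $\min t_a\ge T^{1+\delta}$.*

Theorem B contains the existence statements of both of Pacini's theorems. The next result answers the question of Dimler and Gaia.

**Theorem C.** *Let $\mathsf C_1,\dots,\mathsf C_k$ be cones and $q_1,\dots,q_k\in\mathbb C^m$.*

*(a) There is a connected conifold with exactly $k$ CS ends, having centres $q_i$ and cones $\mathsf C_i$. The cones of its AC ends are the $\mathsf C_i$ and finitely many planes.*

*(b) Suppose $m=3$, the $q_i$ are distinct, and the links are embedded. For almost every $(g_i)\in SU(3)^k$, the conifold in (a) for the cones $g_i\mathsf C_i$ can be chosen embedded in $\mathbb C^3\setminus\{q_1,\dots,q_k\}$.*

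For non-flat cones, (b) gives an area-minimizing current without boundary, of Euclidean volume growth, with connected regular part and singular set exactly $\{q_1,\dots,q_k\}$.

**Sharpness.** For $n=1$ admissibility is necessary in Theorem A. Indeed, the classes $-t^{-2}[f_t^*\Lambda]\in H^1(L)$ vanish on the unmarked CS ends and, by (ii), converge to $Y_{\hat E}$ on the marked ones. The image of the restriction map is closed.

The extra ends cannot be omitted in general. Let $L$ be two copies of $\mathbb R^m$, both punctured at $p_1\ne p_2$. Let $\hat L_a=\mathbb R^m\sqcup(\mathbb R^m+iv_a)$, with $v_1,v_2\in\mathbb R^m$ independent. If $N=0$, the monotonicity formula forces $f_t$ to be two translates of $\mathbb R^m$, differing by some $iv$. Then (ii) requires $v/t_1\to v_1$ and $v/t_2\to v_2$, which is impossible.

We do not claim that the bound on $N$ is optimal, nor embeddedness for $m\ge4$. As in [P], singularities without a power rate, such as those of [CL], are not considered.

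**Method and credit.** We first solve the SL equation modulo a space of dimension at most $d$. A small Lawlor neck leading to a new plane then acts as a point source of either sign, and finitely many such sources cancel the obstruction. The approximate solutions and the moving singularities follow Joyce and Pacini. Cancelling a cokernel by gluing in extra standard pieces is an idea used in other settings by Taubes [T], and our balancing condition resembles that of Arezzo and Pacard [AP].

## 2. Preliminaries

### 2.1 Lagrangian graphs

Let $\iota$ be a Lagrangian immersion and $V$ a tangent vector field. Write the second fundamental form as $\mathrm{II}(V,W)=JA_VW$, and put $\alpha_V=\langle V-\frac12A_VV,\cdot\rangle$. Then $d(\iota+JV)(W)=W-A_VW+J\nabla_WV$, and direct computation gives
$$(\iota+JV)^*\Lambda=\iota^*\Lambda-\alpha_V+\tfrac12d\langle\iota,V\rangle. \tag{2.1}$$
So $\iota+JV$ is Lagrangian exactly when $\alpha_V$ is closed. Its angle is then $\theta(\iota)+\arg\det(I-A_V+i\nabla V)$.

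If $\alpha$ is closed and $|\alpha||\mathrm{II}|$ is small, there is a unique small $V$ with $\alpha_V=\alpha$. We write $\iota[\alpha]=\iota+JV$. This construction commutes with rigid motions, and $(t\iota)[t^2\alpha]=t\,\iota[\alpha]$. We have
$$\theta(\iota[\alpha])=\theta(\iota)+\operatorname{div}\alpha+Q(\alpha). \tag{2.2}$$
For any length $\rho$, the remainder $Q$ is a universal smooth function of $(\rho\,\mathrm{II},\rho^2\nabla \mathrm{II},\rho^{-1}\alpha,\nabla\alpha)$, vanishing to second order when the last two arguments vanish.

Suppose $\rho$ is a positive function such that, on the ball of radius $c\rho(x)$ about each point $x$, the rescaled immersion $\rho(x)^{-1}\iota$ is a graph with all derivatives uniformly bounded. Let $[u]_{j,x}$ be the $C^{j,1/2}$ norm on that ball in the rescaled metric. When $\rho^{-2}[u]_{2,x}$ and $\rho^{-2}[u']_{2,x}$ are small, Taylor's theorem gives
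$$[Q(du)-Q(du')]_{0,x}\le C\rho^{-4}\big([u]_{2,x}+[u']_{2,x}\big)[u-u']_{2,x}. \tag{2.3}$$

By the inverse function theorem, each end of a conifold can be shrunk and reparametrized as $p_E+\mathsf C_E[\alpha_E]$, with $\alpha_E$ closed and $O(r^{\mu-1})$ or $O(r^{\lambda-1})$; compare [J1, Theorems 4.4 and 7.4]. We use these coordinates.

### 2.2 The Laplacian

Let $X$ be a conifold with a real *weight* $\beta_E$ on each end. Choose positive functions $\rho$ and $w$ equal to $r$ and $r^{\beta_E-2}$ on $E$. Define Banach spaces $\mathcal U$ and $\mathcal F$ by the norms
$$\|u\|_{\mathcal U}=\sup_x w^{-1}\rho^{-2}[u]_{2,x},\qquad \|f\|_{\mathcal F}=\sup_x w^{-1}[f]_{0,x}. \tag{2.4}$$

A number $\gamma$ is *exceptional* for a cone if $\gamma(\gamma+m-2)$ is an eigenvalue of $-\Delta_\Sigma$. No number in $(2-m,0)$ is exceptional. We use two standard facts for non-exceptional weights. See [LM] and [P, Theorem 2.12, Corollary 2.13], and [MP, Ma] for the Hölder theory.

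**(F1)** The operator $\Delta:\mathcal U\to\mathcal F$ is Fredholm. Its image is the $L^2$-annihilator of the finite-dimensional space
$$\mathcal K=\{h:\Delta h=0,\ h=O(r^{2-m-\beta_E})\text{ on each end }E\}.$$
The space $\mathcal K$ is unchanged when the weights vary without meeting exceptional numbers. In particular $\int_X|h|w<\infty$ for $h\in\mathcal K$.

**(F2)** If the AC weights lie in $(2-m,0)$ and the CS weights exceed $2-m$, then $\Delta$ is injective. If in addition the CS weights are positive, then $\dim\mathcal K$ is the sum over the CS ends of the number of independent homogeneous harmonic functions on $\mathsf C_E$ with degree in $[0,\beta_E)$.

### 2.3 Flux and Lawlor necks

The *flux* $Z(S)$ of an $(m-1)$-cycle $S$ in $\mathbb C^m$ is the integral of $\operatorname{Im}\Omega$ over any chain bounding it. It is translation invariant and homogeneous of degree $m$. Cycles that are homologous within an SL submanifold have equal flux.

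Two SL planes form a *Lawlor pair* if, up to $SU(m)$ and interchange, they are $\mathbb R^m$ and $\operatorname{diag}(e^{i\phi_k})\mathbb R^m$ with $\phi_k\in(0,\pi)$ and $\sum\phi_k=\pi$. This is an open condition. For $m=3$ every transverse pair satisfies it.

Such a pair is asymptotic, with rate $2-m$, to an embedded SL cylinder, the *Lawlor neck* ([La], [J5, Example 6.11]). Large spheres in its two ends, cooriented by increasing $r$, have fluxes $c$ and $-c$. Here $c\ne0$, because the waist bounds a solid ellipsoid in $\operatorname{diag}(e^{i\phi_k/2})\mathbb R^m$, where $\operatorname{Im}\Omega$ is a volume form. Interchanging the ends and dilating gives the following.

**(L)** Given an SL plane $\Pi$ and $c\ne0$, there is a nonempty open set of SL planes $\Pi'$ for which some Lawlor neck asymptotic to $\Pi\cup\Pi'$ has flux $c$ on its $\Pi$-end.

## 3. Systems and their obstruction spaces

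We shall attach auxiliary necks both to $L$ and to the $\hat L_a$, so we use a rooted tree of conifolds $X_v$. The root is $L$. Every other vertex $v$ is attached to its parent $v'$ by a point $p_v$ and pairs $(E,\hat E)$, as in §1.1.

Fix $\kappa\in(0,\frac12)$ so small that all CS ends have rate $2+2\kappa$, all AC ends have rate $2-2\kappa$, and no cone involved has an exceptional number in $(0,\kappa]\cup[2-\kappa,2)\cup(2,2+\kappa]$. Each non-root vertex has a type, which determines four exponents:

| type | $\lambda$ | $\hat\beta$ | $\beta$ | $\mu$ |
|---|---|---|---|---|
| I | $2-2\kappa$ | $2-\kappa$ | $2+\kappa$ | $2+2\kappa$ |
| II | $0$ | $\kappa/2$ | $\kappa$ | $2+2\kappa$ |
| III | $2-m$ | $2-m+\frac18$ | $2-m+\frac14$ | $3$ |

In each pair we require that $\hat E$ has rate $\lambda$ and $E$ has rate $\mu$. Vertices of types I and II are children of the root. Vertices of types II and III are leaves. A type III piece is a Lawlor neck attached along both ends at two smooth points of its parent. We call this structure a *system*, and put $X=\bigsqcup X_v$.

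In each pair, give $E$ the weight $\beta$ and $\hat E$ the weight $\hat\beta$. Give unmarked CS ends the weight $2+\kappa$, and unmarked AC ends the weight $-\kappa$.

For Theorem C we allow unmarked CS ends to be declared *pinned*. A pinned end contributes $\dim\mathcal H(\mathsf C_E)-1$ to $d$, in place of $\operatorname{ind}(\mathsf C_E)$.

Let $\mathcal E$ be the vector space of tuples $e=(e_E)$, with $e_E=(c_E,b_E,\xi_E)$, subject to these conditions:

* on an unmarked AC end, $e_E=0$;
* on a pinned end, $b_E=0$ and $\xi_E=0$;
* for the pairs of a type I vertex $v$, $b_E=b_v$ depends only on $v$, and $e_{\hat E}=(0,0,\xi_E)$;
* for the pairs of a type II or III vertex $v$, $b_E=b_v=0$, $\xi_E=0$ and $e_{\hat E}=0$.

For each end choose a function $\chi_E$ of $|z-p_E|$ which, along $E$, vanishes near $\partial E$ and equals $1$ outside a compact subset. Let $A_E\subset E$ be a compact annulus whose interior contains the transition region. Let $H_e$ equal $(\chi_E\,P_{e_E}(\cdot-p_E))\circ\iota$ on each end $E$, and zero elsewhere. Then $\Delta H_e$ is supported in $\bigcup A_E$. The *obstruction space* is
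$$\mathcal O=\Big\{h\in\mathcal K:\int_Xh\,\Delta H_e=0\text{ for all }e\in\mathcal E\Big\}.$$
It does not depend on the cutoffs, since changing them changes $H_e$ by a compactly supported function.

**Lemma 3.1.** *If all non-root vertices have type I, then $\dim\mathcal O\le d$. If all have type II, no end is pinned, and the unmarked CS cones are stable, then $\mathcal O=0$.*

*Proof.* Consider one piece $X_v$. Lower all its AC weights to $-\kappa$, which can only enlarge its space $\mathcal K$. Let $\mathcal E_v$ consist of the restrictions of elements of $\mathcal E$ to the CS ends of $X_v$.

Suppose $e\in\mathcal E_v$ and $\Delta H_e=\Delta u$ with $u\in\mathcal U$. By (F2) with weight $-\kappa$ on all ends, $H_e=u$. So $H_e=O(r^{\beta_E})$ on each CS end. Comparing leading terms shows that $c_E=0$ and that the linear part of $P_{e_E}$ vanishes on $\mathsf C_E$. If also $b_E=0$, the quadratic part vanishes on $\mathsf C_E$ too.

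Projecting first to the $(c,b)$ components, we conclude that the kernel of $\mathcal E_v\to\operatorname{coker}\Delta$ has dimension at most that of the kernel of $e\mapsto(P_{e_E}|_{\mathsf C_E})_E$. By (F2), the functions in $\mathcal K(X_v)$ that annihilate $\Delta H_e$ for all $e\in\mathcal E_v$ therefore form a space of dimension at most $d_v$. Here $d_v$ is the contribution of the CS ends of $X_v$ to $d$, with marked ends of type II contributing zero.

If $h\in\mathcal O$, its restriction to each non-root piece lies in this space. If those restrictions all vanish, then so does its contribution from every $\hat E$, and its restriction to the root lies in the corresponding space. Hence $\dim\mathcal O\le\sum d_v$. ∎

## 4. Gluing modulo the obstruction space

Fix a system, and assume that the elements of $\mathcal O$ vanish on the pieces of types II and III. Choose a space $W\subset C_c^\infty(X)$, supported on the other pieces, which is dual to $\mathcal O$ under the $L^2$ pairing. Shrink the ends so that they miss its support. By (F1),
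$$\mathcal D:\mathcal U\oplus\mathcal E\oplus W\to\mathcal F,\qquad \mathcal D(u,e,\psi)=\Delta u+\Delta H_e-\psi$$
is surjective and Fredholm. It is a direct sum of blocks: one for the root together with the type I pieces, and one for each other piece. Fix a bounded right inverse $\mathcal P$ respecting the blocks.

Take small admissible scales $t_v$. Admissibility imposes nothing on type III vertices, whose links are spheres. Put
$$r_v=t_v^{(2-\lambda)/(\mu-\lambda)},\qquad K_v=r_v^{\beta-\hat\beta}t_v^{\hat\beta-2},\qquad \varepsilon_v=r_v^{\mu-\beta}.$$
Then $t_v\ll r_v\ll1$ and
$$r_v^\mu=t_v^{2-\lambda}r_v^\lambda,\qquad K_v\varepsilon_v=(t_v/r_v)^{\hat\beta-\lambda}. \tag{4.1}$$
For type I we have $r_v=t_v^{1/2}$ and $K_v=1$. For the other types $K_v\ge1$. Put $K_v=1$ at the root.

Let $K=\max K_v$ and $\varepsilon=\max\varepsilon_v$. Let $\varepsilon'$ be the maximum of $\varepsilon_v$ over types I and II only. All constants below are independent of the scales, and $o(1)$ refers to $\max t_v\to0$.

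### 4.1 The manifold and the norms

For each pair, write $r$ and $\hat r$ for the radial coordinates on $E$ and $\hat E$. Truncate both ends and identify them by $r=t_v\hat r$ along the *neck* $t_vR_*\le r\le r_*$. Call the resulting manifold $M$.

Cutting every neck at $r=r_v$ divides $M$ into parts $M_v\subset X_v$. For a fixed large $R$, let $M_v^+$ be obtained by extending $M_v$ past each cut by a factor $R$ in the radius.

Define similarities by $S_{\rm root}=\mathrm{id}$ and $S_v(z)=S_{v'}(p_v+t_vz)$. Let $\ell_v$ be the ratio of $S_v$. Write $\rho_v,w_v$ for the functions of §2.2 on $X_v$, and put
$$\rho=\ell_v\rho_v,\qquad w=K_vw_v\qquad\text{on }M_v.$$
Every parent has $K_{v'}=1$. So on a neck,
$$w=\max\big(r^{\beta-2},\ r_v^{\beta-\hat\beta}r^{\hat\beta-2}\big), \tag{4.2}$$
where the two entries are $K_{v'}w_{v'}$ and $K_vw_v$. This function is log-convex in $\log r$, and $w_v$ is bounded on unmarked ends. Hence $w\le CK$ on $M$.

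Use the norms (2.4) on $M$, and put
$$\|(u,e,\psi)\|=\|u\|_{\mathcal U}+\max_v\max_{E\subset X_v}K_v^{-1}|e_E|+|\psi|.$$

### 4.2 The approximate solution

Fix closed forms representing a basis of $H^1(L)$ which, on each end, are pullbacks of harmonic forms on the link. By admissibility, some combination $\eta$ represents $t_v^2Y_{\hat E}$ on each marked end of $L$ and vanishes on its other CS ends.

For types I and II we have $\lambda\ge0$, so $t_v^2\le r_v^\mu\le\varepsilon'$ by (4.1). Using a fixed linear right inverse of the restriction map on its image, we may therefore take the coefficients of $\eta$ to be $O(\varepsilon')$.

Outside the *zones* $r_v\le r\le4r_v$, define $\iota_t$ to be $\iota[\eta]$ on the root part and $S_v\circ\iota$ on the other parts $M_v$.

In a zone, work in the coordinates of the parent. The outer and inner immersions are graphs over $p_v+\mathsf C_E$ of closed forms $\alpha^+$ and $\alpha^-$. Both are $O(r_v^{\mu-1})$ by (4.1). They are cohomologous by (2.1) and the choice of $\eta$. Rescaling to a fixed annulus gives $\alpha^+-\alpha^-=dG$, with $G$ of mean zero and $G=O(r_v^\mu)$.

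Join the two immersions by the graph of $\alpha^-+d(\zeta(r/r_v)G)$, where $\zeta$ rises from $0$ to $1$ on $[1,2]$. On $2r_v\le r\le4r_v$, interpolate between the two parametrizations of the outer immersion, which differ by $o(r_v)$.

This defines a Lagrangian immersion $\iota_t:M\to\mathbb C^m$ satisfying the hypothesis of (2.3) uniformly. For fixed $R$, its metric $g_t$ satisfies
$$\ell_v^{-2}g_t=g_{X_v}+o(1)\quad\text{on }M_v^+, \tag{4.3}$$
in all scale-invariant $C^j$ norms. Indeed $\rho^{-1}\eta=o(1)$ there, and for $r_v/R\le r\le Rr_v$ all the immersions involved are $o(1)$-close to the cone.

The angle $\theta_t$ of $\iota_t$ satisfies, with all scale-invariant derivatives,
$$|\theta_t|\le C\varepsilon w\ \text{ on }M,\qquad |\theta_t|\le C\varepsilon'w\ \text{ outside the zones}. \tag{4.4}$$
In a zone, $\theta_t=O(r_v^{\mu-2})=O(\varepsilon_vw)$. Outside the zones $\theta_t$ vanishes except on the root part, where it equals $\operatorname{div}\eta+Q(\eta)$. There are three cases.

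* On the compact part it is $O(\varepsilon')$.
* On a marked end of type I or II it is $O(t_v^2r^{-2})$. We have $t_v^2\le r_v^\mu\le\varepsilon_vr^\beta$, because $\beta>0$ and $r\ge r_v$. On all other CS ends $\eta=0$.
* On an AC end, $\eta$ is divergence free for the cone metric, from which the true metric differs by $O(r^{-2\kappa})$. So $\theta_t=O(\varepsilon'r^{-2-2\kappa})$.

### 4.3 Moving the ends

Let $e\in\mathcal E$ be small. Multiply the quadratic, linear and constant parts of $P_{e_E}(\cdot-p_E)$ by $\chi_E$. Let $\Psi_E$ be the composition of the time-one flows of these three Hamiltonians, applied in that order. Along $E$, the symplectomorphism $\Psi_E$ is the identity on one side of $A_E$. On the other side it is the rigid motion
$$z\mapsto p_E+b_E+\exp(\xi_E)(z-p_E).$$

Put $S^e_{\rm root}=\mathrm{id}$ and $S_v^e(z)=S_{v'}^e(p_v+b_v+t_vz)$. On $M_v$ define
$$f_{u,e}=S_v^e\circ\Psi\circ S_v^{-1}\circ\iota_t[du],$$
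where $\Psi=\Psi_E$ on the end $E$ and $\Psi=\mathrm{id}$ on the compact part. The definitions on $M_v$ and $M_{v'}$ agree near $r=r_v$, because $b_E=b_v$ and $\xi_{\hat E}=\xi_E$. Thus $f_{u,e}$ is a Lagrangian immersion whenever $K\|(u,e,0)\|$ is small.

**Proposition 4.1.** *If $K\varepsilon$ is sufficiently small, there is a smooth solution of*
$$\theta(f_{u,e})=\psi,\qquad \psi\in W,\qquad\|(u,e,\psi)\|\le C\varepsilon .$$
*If the type III scales vary in a compact set, each by at most a factor $2$, and the other scales are fixed, then the solutions can be chosen with $\psi$ continuous in the scales.*

*Proof.* Write $\mathbf x=(u,e,\psi)$ and
$$\theta(f_{u,e})-\psi=\theta_t+\mathcal D_t\mathbf x+\mathcal R(\mathbf x),\qquad \mathcal D_t\mathbf x=\Delta_{g_t}u+\Delta H_e-\psi .$$
Here $\Delta H_e$ is computed on $X$ and viewed as a function on $M$.

*Step 1: the remainder.* Outside the annuli $A_E$ we have $\mathcal R=Q(du)$, since the rigid motions and dilations used preserve the angle.

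On $A_E\subset X_v$, the difference $\theta(f_{u,e})-\theta(f_{u,0})$ is a fixed smooth function of the point, of $e_E$, of the 2-jet of $\ell_v^{-2}u$, and of the coefficients of $\eta$. It vanishes when $e_E=0$. By (2.2), its derivative in $e_E$ at the origin of these variables is $\Delta H_e$. Also $w\asymp K_v$ on $A_E$, and both $e_E$ and $\ell_v^{-2}u$ are $O(K_v\|\mathbf x\|)$ there.

Combine this with (2.3) and $w\le CK$. For $\|\mathbf x\|,\|\mathbf x'\|\le a$, with $Ka$ small, we obtain
$$\|\mathcal R(\mathbf x)-\mathcal R(\mathbf x')\|_{\mathcal F}\le C(Ka+\varepsilon')\|\mathbf x-\mathbf x'\|,\qquad |\mathcal R(\mathbf x)|\le C(a^2w^2+\varepsilon'aw). \tag{4.5}$$

*Step 2: a uniform right inverse.* Given $f$ on $M$, split it as $\sum f_v$ by cutoffs in the regions $r_v\le r\le2r_v$. Then $\|f_v\|_{\mathcal F(X_v)}\le CK_v\|f\|$. Put $((u_v),e,\psi)=\mathcal P((f_v))$. Since $K_v$ is constant on each block,
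$$\|u_v\|_{\mathcal U(X_v)}+\max_{E\subset X_v}|e_E|\le CK_v\|f\|,\qquad|\psi|\le C\|f\|.$$

Let $\zeta_v$ be a cutoff supported in $M_v^+$ and equal to $1$ except on the dyadic annuli at its boundary. Define
$$\mathcal P'f=\Big(\sum_v\zeta_v\ell_v^2u_v,\ e,\ \psi\Big).$$
By (4.2), $K_vw_v\le w$ on $M_v^+$. So $\|\mathcal P'\|\le C$, with $C$ independent of $R$ once the scales are small.

The error $\mathcal D_t\mathcal P'f-f$ has two sources. The change of metric contributes $o(1)\|f\|$, by (4.3). The derivatives of $\zeta_v$ contribute at most $CR^{-c}\|f\|$, where $c=\min(\beta-\hat\beta)>0$, because (4.2) gives $K_vw_v\le CR^{-c}w$ on their support.

Fix $R$ large and then take the scales small. The operator $\mathcal P_t=\mathcal P'(\mathcal D_t\mathcal P')^{-1}$ is a uniformly bounded right inverse of $\mathcal D_t$.

*Step 3: solution.* By (4.4) and (4.5), the map $f\mapsto-\theta_t-\mathcal R(\mathcal P_tf)$ is a contraction of a ball of radius $C\varepsilon$ in $\mathcal F$. Its fixed point gives the solution $\mathbf x=\mathcal P_tf$.

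On each rescaled ball the equation for $u$ is uniformly elliptic with smooth data. Schauder theory shows that $u$ is smooth and that $[u]_{j,x}\le C_j\varepsilon w\rho^2$ for all $j$.

*Step 4: continuity.* Let $x$ parametrize the varying scales. Identify the manifolds by diffeomorphisms, smooth in $x$, that stretch $\log r$ by a bounded amount within the type III necks. The norms are then uniformly equivalent. The coefficients of the equation depend smoothly on $x$, and vary only on a compact set. In particular $\mathcal D_x$ is norm continuous.

Near each $x_0$, the operators $\mathcal P_{x_0}(\mathcal D_x\mathcal P_{x_0})^{-1}$ are continuous, uniformly bounded right inverses. Convex combinations of right inverses are right inverses, so a partition of unity in $x$ gives a global such family. With this family, the fixed point in Step 3 is continuous in $x$. ∎

**Remark 4.2.** Suppose $\psi=0$. Then $f_{u,e}$ is a conifold. On an unmarked CS end, $u=O(r^{2+\kappa})$, so the end is CS with cone $\exp(\xi_E)\mathsf C_E$. A pinned end of the root keeps its centre and cone. On an unmarked AC end, $u=O(r^{-\kappa})$ and $\eta=O(r^{-1})$, so the cone is unchanged.

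As $K\varepsilon\to0$ we have $e\to0$, and $(S_v^e)^{-1}f_{u,e}\to\iota$ smoothly on compact subsets of $X_v$.

## 5. Cancelling the obstruction

Consider a gluing datum, viewed as a system with all non-root vertices of type I. Let $X^\circ=L\sqcup\bigsqcup\hat L_a$, and let $\mathcal O$ be the obstruction space.

Let $y_j,y_j'$, for $1\le j\le N$, be $2N$ distinct points of $X^\circ$. Assume that $y_j$ and $y_j'$ lie in the same piece and have the same image. Assume that $\mathcal N_j$ is a Lawlor neck asymptotic to their tangent planes, with flux $c_j\neq0$ on the end corresponding to $y_j$. Put
$$\varphi_j(h)=h(y_j)-h(y_j').$$

**Proposition 5.1.** *Suppose that the $\varphi_j$ span $\mathcal O^*$ and that $\sum c_j\varphi_j=0$ on $\mathcal O$. Attach the $\mathcal N_j$ as type III vertices. For each admissible $t$ with $T$ small, their scales can be chosen so that Proposition 4.1 applies and gives $\psi=0$. Moreover $K\varepsilon\to0$ as $T\to0$.*

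*Proof.* If $N=0$, then $W=0$, $K=1$ and $\varepsilon=T^{\kappa/2}$, and we are done. Assume $N>0$.

*The obstruction space is unchanged.* An element of $\mathcal K$ for the enlarged system is $O(r^{-1/8})$ at infinity on $\mathcal N_j$, so it vanishes there by the maximum principle. It is $O(r^{-1/4})$ at $y_j$ and $y_j'$, so these singularities are removable. The new conditions $\int h\,\Delta\chi_E=0$ then hold automatically.

*Choice of scales.* Let $d'=\dim\mathcal O$. Order the points so that $\varphi_1,\dots,\varphi_{d'}$ is a basis of $\mathcal O^*$, with dual basis $h_1,\dots,h_{d'}$. Define $s$ by
$$s^{m+1}=\varepsilon'=T^{\kappa/2}.$$
Let $B\subset\mathbb R^{d'}$ be the closed ball of radius $\frac12$. For $x\in B$, put $x_j=0$ when $j>d'$, and give $\mathcal N_j$ the scale $s_j=s(1+x_j)^{1/m}$.

The corresponding gluing radii are comparable to $s^{m/(m+1)}$. Hence $\varepsilon\asymp s^{m-m/(4m+4)}$, and (4.1) gives
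$$\varepsilon\le Cs^{m-1/4},\qquad K\varepsilon\le Cs^{1/(8m+8)}.$$
Proposition 4.1 provides solutions, with $\psi=\psi(x)$ continuous on $B$. We claim that, uniformly on $B$,
$$\int h\psi=-\sum_js_j^mc_j\varphi_j(h)+o(s^m)\qquad\text{for each }h\in\mathcal O. \tag{5.1}$$

*Interior terms.* Form $D\subset X^\circ$ by deleting $\{r<4t_a^{1/2}\}$ from each type I end $E$, deleting $\{\hat r>t_a^{-1/2}\}$ from its partner $\hat E$, and deleting the balls $\{r<s^{1/2}\}$ about the $y_j$ and $y_j'$. For small $T$, the set $D$ misses the interiors of the zones and contains the supports of $\psi$ and $\Delta H_e$.

On each piece write $u$ for $\ell_v^{-2}u$, and use the metric of $X^\circ$. This metric differs from $\ell_v^{-2}g_t$ on $D$ by $O(\varepsilon')$. By (4.4) and (4.5),
$$|\psi-\Delta u-\Delta H_e|\le C(\varepsilon'w+\varepsilon^2w^2)\quad\text{on }D.$$
We have $w\le Cs^{-m/2}$ on $D$, $\int_D|h|w\le C$ by (F1), and $\int h\,\Delta H_e=0$. Therefore
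$$\int h\psi=\int_Dh\,\Delta u+O\big(s^{m+1}+s^{(3m-1)/2}\big)=\int_Dh\,\Delta u+o(s^m).$$
We evaluate the last integral by Green's formula.

*Boundary terms at the original ends.* By (F1), on every original end $h$ satisfies a bound better than $O(r^{2-m-\beta_E})$ by the power $\kappa/2$. Since $u=O(\varepsilon r^{\beta_E})$, the unmarked ends contribute zero. Each type I boundary contributes
$$O(\varepsilon\,t_a^{\kappa/4})=O(\varepsilon\,s^{(m+1)/2})=o(s^m).$$

*Boundary terms at the auxiliary necks.* Let $S=\{r=s^{1/2}\}$ surround $y_j$, with unit conormal $\nu$ pointing towards increasing $r$. On $S$ we have $u=O(\varepsilon r^{2-m+1/4})$, $|h-h(y_j)|\le Cr$ and $|\nabla h|\le C$. So the boundary term is
$$-\int_S(h\,\partial_\nu u-u\,\partial_\nu h)=-h(y_j)\int_S\partial_\nu u+O(\varepsilon r^{5/4}).$$
The error is $O(s^{m+3/8})$.

We compute $\int_S\partial_\nu u$ from the flux, in the coordinates of the piece containing $y_j$. The cycle $\iota(S)$ bounds an SL ball, so it has flux zero. Near $S$ we have $\iota_t=\iota$. Write $\iota[du]=\iota+JV$ and integrate $\operatorname{Im}\Omega$ over the straight homotopy from $\iota(S)$ to $\iota[du](S)$. Along an SL submanifold, contracting $\operatorname{Im}\Omega$ with $JV$ gives the contraction of the volume form with $V$. Thus
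$$Z(\iota[du](S))=\int_S\partial_\nu u+O(r^m\varepsilon^2w^2)=\int_S\partial_\nu u+o(s^m).$$

On the region between $S$ and a fixed large sphere in the corresponding end of $\mathcal N_j$, we have $\psi=0$, and $f_{u,e}$ is a translate of $\iota_t[du]$. So $\iota_t[du]$ is SL there, and the two spheres have equal flux. After translation and dilation by $s_j^{-1}$, the image of the inner sphere is $O(K\varepsilon)$-close in $C^1$ to that sphere in $\mathcal N_j$. Hence
$$\int_S\partial_\nu u=s_j^mc_j+o(s^m).$$
At $y_j'$ the same holds with $-c_j$. This proves (5.1).

*Conclusion.* Since $\sum c_j\varphi_j=0$, formula (5.1) gives
$$\Gamma_i(x):=-\frac1{c_is^m}\int h_i\,\psi(x)=x_i+o(1),\qquad 1\le i\le d'.$$
For small $T$, the continuous map $x\mapsto x-\Gamma(x)$ sends $B$ into itself. By Brouwer's theorem $\Gamma$ has a zero. There $\psi=0$, because $W$ is dual to $\mathcal O$. ∎

**Lemma 5.2.** *Let $\mathcal O$ be a $d'$-dimensional space of harmonic functions on a manifold with $n_0$ components. There are $N\le d'+\min(d',n_0)$ distinct points $y_j$ and numbers $c_j\ne0$ such that the evaluations at the $y_j$ span $\mathcal O^*$ and $\sum c_jh(y_j)=0$ for all $h\in\mathcal O$.*

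*Proof.* Point evaluations span $\mathcal O^*$. Choose $y_1,\dots,y_{d'}$ giving a basis, with dual basis $h_i$.

In each component containing one of these points, choose one further point at which every $h_i$ not identically zero on that component is nonzero. This is possible by unique continuation. Call the new points $y_j$, for $j>d'$.

Each $h_i$ is nonzero at some new point. So for generic nonzero $(c_j)_{j>d'}$, all the numbers $c_i=-\sum_{j>d'}c_jh_i(y_j)$, for $i\le d'$, are nonzero. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Give every $\hat L_a$ type I. Then $\dim\mathcal O\le d$ by Lemma 3.1. Choose $y_j$ and $c_j$ by Lemma 5.2. By (L), there are a plane $\Pi_j$ and a Lawlor neck asymptotic to $T_{y_j}X^\circ\cup\Pi_j$ with flux $c_j$ on the first end.

Add the affine plane $\iota(y_j)+\Pi_j$ as a new component of the piece containing $y_j$, and let $y_j'$ be its point over $\iota(y_j)$. This does not affect admissibility. It does not change $\mathcal O$ either, since a decaying harmonic function on a plane vanishes.

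Thus $\varphi_j(h)=h(y_j)$, and Proposition 5.1 applies. The connected sum with a plane at $y_j$ is diffeomorphic to the complement of $y_j$. Remark 4.2 gives (i) and (ii), with $p_a(t)=p_a+b_a$. ∎

**Proof of Theorem B.** Give every $\hat L_a$ type II. By Lemma 3.1, $\mathcal O=0$, so $W=0$. We have $\varepsilon_a=t_a^{\,a_1}$ and $K_a=t_a^{-a_2}$ for fixed exponents $a_1,a_2$, and $a_1>a_2>0$ by (4.1).

Choose $\delta>0$ with $(1+\delta)a_2<a_1$. If $\min t_a\ge T^{1+\delta}$, then $K\varepsilon\le T^{a_1-(1+\delta)a_2}\to0$. Apply Proposition 4.1 and Remark 4.2. ∎

**Proof of Theorem C.** Let $L$ be the disjoint union of the cones $q_i+\mathsf C_i$ and finitely many affine SL planes, to be chosen below. Pin the vertices. At some double points whose tangent planes form Lawlor pairs, attach Lawlor necks as type I vertices. All scales are admissible.

*The obstruction space.* On $q_i+\mathsf C_i$ consider the functions $r^{2-m-\gamma}\phi$, where $r^\gamma\phi$ is harmonic and $0<\gamma\le2$. Extend them by zero to all other components and pieces.

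These functions lie in $\mathcal O$. At a vertex the orthogonality condition holds because $\int_\Sigma\phi=0$. At a double point it holds because $H_e$ extends smoothly, with compact support, across the puncture.

They span a space of dimension $\sum_i(\dim\mathcal H(\mathsf C_i)-1)$. This equals $d$, since a transverse pair of planes has $\operatorname{ind}_a=0$. By Lemma 3.1 they span $\mathcal O$. In particular $\mathcal O$ does not depend on the planes or on the marked double points.

*(a)* The Lawlor relation on the connected space $SU(m)/SO(m)$ of SL planes is open and symmetric, and every plane has a partner. So any two planes are joined by a chain $\Pi_0,\dots,\Pi_l$ of consecutive Lawlor pairs. Retracing a step if necessary, we may take $l\ge5$.

Any vector of $\mathbb C^m$ can then be written as $v_1+\dots+v_{l-1}$ with $0\ne v_i\in\Pi_i$. Indeed, for each $i$ some two consecutive planes among $\Pi_1,\dots,\Pi_{l-1}$ have indices different from $i$, and they span $\mathbb C^m$. So $v_i$ is unconstrained on the affine space of solutions, and a generic solution has all $v_i\neq0$.

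Consequently any two smooth points of SL submanifolds can be joined by a chain of affine SL planes meeting in Lawlor pairs, with two distinct junctions on each plane. Join each cone in this way to one fixed extra plane, at distinct points of that plane, and mark all the junctions. The connected sum is connected. The proof of Theorem A, with the vertices pinned, gives (a).

*(b)* Say that a finite family of translated cones and planes is in *general position* if:

* their links at infinity are pairwise disjoint;
* no $q_i$ lies on another member;
* the members meet transversally, and no three meet.

Such a family has finitely many double points.

For any cone $\mathsf C$, the map $(g,z)\mapsto gz$ from $SU(3)\times\mathsf C$ to $\mathbb C^3\setminus\{0\}$ is a submersion. So is the corresponding map from $SU(3)\times\Sigma$ to $S^5$. Parametric transversality gives two consequences. First, the cones $q_i+g_i\mathsf C_i$ are in general position for almost every $(g_i)$. Second, almost every SL plane through a given smooth simple point of a family in general position preserves general position and avoids any given finite set of other points.

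Add one such plane through a point of each cone. Any two of these planes intersect, so the union is connected. Apply Lemma 5.2 on the cones with the double points deleted, obtaining $y_j$ and $c_j$. Add successively planes through the $y_j$, chosen in the open sets provided by (L), preserving general position and avoiding the other points $y_i$.

Since $m=3$, every double point is a Lawlor pair. Attach type III necks at the $y_j$ and type I necks at all other double points. The obstruction space is still the one computed above. Proposition 5.1 gives connected conifolds $f_t$ with the required ends.

It remains to prove embeddedness. Up to a small translation near each double point, common to both sheets, $f_t$ is $o(1)$-close to $\iota_t$ in the scale-invariant $C^1$ norm. Only the $i$-th CS end comes near $q_i$, and it is a small graph over its cone. So the image avoids the $q_i$.

Suppose that, along a sequence with $T\to0$, the point $z_t=f_t(x_t)$ has a second preimage. Restrict $\rho(x_t)^{-1}(f_t-z_t)$ to the full preimage of a small fixed ball about $0$. By general position and the construction in §4.2, a subsequence converges in $C^1$, with multiplicity one, to a rescaled piece of one of the following:

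* $L$, away from its vertices and double points;
* one cone $g_i\mathsf C_i$, or the union of the cones at infinity, away from the origin;
* two transverse planes, away from their intersection;
* a Lawlor neck.

Each of these is embedded. So the rescaled maps are eventually injective over a smaller ball, a contradiction. Thus $f_t$ is injective for small $T$. It is proper into $\mathbb C^3\setminus\{q_1,\dots,q_k\}$, and hence an embedding. ∎

## References

[AP] C. Arezzo, F. Pacard, *Blowing up Kähler manifolds with constant scalar curvature II*, Ann. of Math. 170 (2009).

[CL] W.-C. Chen, C.-K. Lien, *Obstructed Harvey–Lawson cones and logarithmic special Lagrangian singularities*, arXiv:2611.30082.

[DG] B. Dimler, F. Gaia, *Special Lagrangians with multiple isolated singularities*, arXiv:2607.26302.

[I] Y. Imagi, *Remarks on the gluing theorems for compact special Lagrangian submanifolds with isolated conical singularities*, arXiv:2503.08150.

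[J1], [J3], [J4] D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities I, III, IV*, Ann. Global Anal. Geom. 25 and 26 (2004).

[J5] D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities V. Survey and applications*, J. Differential Geom. 63 (2003), 279–347.

[La] G. Lawlor, *The angle criterion*, Invent. Math. 95 (1989).

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[Ma] S. Marshall, *Deformations of special Lagrangian submanifolds*, D.Phil. thesis, Oxford, 2002.

[MP] V. Maz'ya, B. Plamenevskii, *Estimates in $L_p$ and in Hölder classes and the Miranda–Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary*, Math. Nachr. 81 (1978).

[P] T. Pacini, *Special Lagrangian conifolds, II: Gluing constructions in $\mathbb C^m$*, arXiv:1109.3339.

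[T] C. Taubes, *The existence of anti-self-dual conformal structures*, J. Differential Geom. 36 (1992).
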